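\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\into}{\int_\Omega}
\numberwithin{equation}{section}

\title[The lower limit in Hammerstein's condition]{The lower limit in Hammerstein's nonresonance condition for semilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solvability of the Dirichlet problem
\[
\begin{cases}
-\Delta u=f(u)+h &\text{ in }\Omega,\\
u=0 &\text{ on }\partial\Omega,
\end{cases}
\]
in a bounded domain of $\re^N$, when the primitive $F$ of $f$ satisfies $\liminf_{s\to\pm\infty}2F(s)/s^2<\lambda_1$. This condition is known to be sufficient for $N=1$. For $N\geq2$, Fonda, Gossez and Zanolin proved solvability in 1991 with a smaller constant, and the case of $\lambda_1$ remained open. We show that the condition is not sufficient in any convex domain with $N\geq3$, nor in a disc with a small eccentric hole. It is sufficient in discs, in planar annuli and in thin spherical shells. We also estimate the optimal constant. It is always at least a dimensional multiple of $\lambda_1$, and in convex domains it is comparable, up to absolute factors, to the reciprocal of the maximum of the torsion function.
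\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the main results}

This paper concerns the solvability of the boundary value problem
\begin{equation}
\tag{$P_h$}\label{eq:P}
\begin{cases}
-\Delta u=f(u)+h &\text{ in }\Omega,\\
u=0 &\text{ on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\re^N$ is a bounded connected open set with Lipschitz boundary, $f\colon\re\to\re$ is continuous and $h\in L^\infty(\Omega)$. By a solution we mean a weak solution in $H_0^1(\Omega)\cap L^\infty(\Omega)$. We write $F(s)=\int_0^sf$. We denote by $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$, and by $\varphi_1$ the positive eigenfunction with $\max\varphi_1=1$. The torsion function is the solution $w\in H^1_0(\Omega)$ of $-\Delta w=1$.

A theorem going back to Hammerstein \cite{Ham} states that, under a growth restriction on $f$, problem \eqref{eq:P} has a solution for every $h$ if $\limsup_{s\to\pm\infty}2F(s)/s^2<\lambda_1$. The reason is that the energy functional is then coercive. Coercivity may be lost if one only controls the lower limits
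\[
\ell(f)=\max\Big\{\liminf_{s\to+\infty}\frac{2F(s)}{s^2},\ \liminf_{s\to-\infty}\frac{2F(s)}{s^2}\Big\}.
\]
Nevertheless, Fernandes, Omari and Zanolin \cite{FOZ} proved that for $N=1$ the condition
\begin{equation}\label{eq:liminf}
\ell(f)<\lambda_1
\end{equation}
still gives a solution for every $h$, with no growth restriction.

For $N\geq2$, Fonda, Gossez and Zanolin \cite{FGZ} obtained the same conclusion when $\ell(f)<\pi^2/(4R^2)$, where $R$ is the radius of the smallest ball containing $\Omega$. El Hachimi and Gossez \cite{EG} treated the $p$-Laplacian. Anane and Chakrone \cite{AnCh} improved the constant to $\pi^2/l^2$, where $l$ is the shortest edge of a box containing $\Omega$. Both constants are eigenvalues of an interval. They are strictly smaller than $\lambda_1$, and their ratio to $\lambda_1$ can be arbitrarily small in any fixed dimension $N\geq 2$. Lower limits of $F(s)/s^2$ also enter the multiplicity theory for oscillating nonlinearities, see \cite{OZ} and, for recent results on that subject, \cite{MT}.

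These works leave open whether \eqref{eq:liminf} itself is sufficient when $N\geq2$. To the best of our knowledge, neither a counterexample nor a single domain with a positive answer was known. The question can be put in terms of the optimal constant
\[
\Lambda(\Omega)=\sup\{\mu\in\re:\ \text{\eqref{eq:P} is solvable for every $h$ whenever }\ell(f)<\mu\}.
\]
Taking $f(s)=\lambda_1s$ and $h\equiv1$ shows that $\Lambda(\Omega)\leq\lambda_1$. One asks whether equality holds.

Our purpose is to answer this question, and to find the size of $\Lambda(\Omega)$ when equality fails. The approach is suggested by the work of Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio \cite{CMM} on nonlinearities with infinitely many zeros. There the zeros act as barriers and cut the range of $u$ into layers. Each layer is examined separately, through a radial time map in one direction and an $L^\infty$ estimate in the other, and the global picture comes from the behavior of the layers as their height diverges. We apply this scheme to nonlinearities that need not have any large zero. The candidates for barriers are now the levels at which $F(s)-\mu s^2/2$ reaches a new minimum, which were already used in \cite{FOZ,FGZ}. If one such level carries a supersolution, the problem is solvable. If instead we repeat, at all heights, a profile that carries none, we obtain a problem without solutions.

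The first result shows that the answer is negative in every dimension $N\geq2$.

\begin{theorem}\label{teor:no}
Assume that every point at which $\varphi_1$ attains its maximum is a nondegenerate critical point, and that one of the following holds:
\begin{enumerate}[i)]
\item $N\geq3$;
\item $N=2$ and $\varphi_1$ has more than one critical point.
\end{enumerate}
Then there is a nondecreasing, globally Lipschitz function $f\in C^\infty(\re)$ satisfying \eqref{eq:liminf} for which \eqref{eq:P} has no solution with $h\equiv1$. In particular $\Lambda(\Omega)<\lambda_1$.

The assumptions are satisfied by every bounded convex domain with $N\geq3$. They are also satisfied by the planar domain $B_1(0)\setminus\overline{B_\varepsilon(x_0)}$ if $0<|x_0|<1$ and $\varepsilon$ is small.
\end{theorem}

The eigenfunctions of a generic smooth domain are Morse functions \cite{Uhl}, so for $N\geq3$ failure is the typical situation. On the other hand, there are domains in every dimension for which the answer is positive.

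\begin{theorem}\label{teor:si}
Condition \eqref{eq:liminf} implies that \eqref{eq:P} is solvable for every $h$, that is, $\Lambda(\Omega)=\lambda_1$, in each of the following cases:
\begin{enumerate}[i)]
\item $N=2$ and $\Omega$ is a disc or an annulus $\{a<|x|<b\}$ with $a>0$;
\item $N\geq3$ and $\Omega=\{a<|x|<b\}$ with $1<b/a\leq1+\pi/(N-1)$.
\end{enumerate}
\end{theorem}

Hence, in a ball, \eqref{eq:liminf} is sufficient if and only if $N\leq2$. The annuli and shells show that the nondegeneracy assumption cannot be removed from Theorem~\ref{teor:no}. Our last result describes what should replace $\lambda_1$.

\begin{theorem}\label{teor:tamano}
Let $N\geq2$.
\begin{enumerate}[i)]
\item There is $c_N>0$, depending only on $N$, such that for every $\Omega$
\[
c_N\lambda_1\leq\Lambda(\Omega)\leq\frac{2}{\|w\|_\infty}.
\]
\item If $\Omega$ is convex, then $\displaystyle\frac1{108\,\|w\|_\infty}\leq\Lambda(\Omega)\leq\frac2{\|w\|_\infty}$.
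\item If $\Omega$ is a ball of radius $R$, then $4(N-1)\leq R^2\Lambda(\Omega)\leq4N$.
\end{enumerate}
\end{theorem}

In a ball $R^2\lambda_1$ grows like $N^2/4$. Thus $\Lambda(\Omega)/\lambda_1$ behaves like $16/N$, and no fixed fraction of $\lambda_1$ works in all dimensions. The constant of \cite{FGZ,AnCh} corresponds to $\pi^2/4$ in item iii).

The paper is organized as follows. In Section~\ref{sec:no} we find a necessary condition for $\Lambda(\Omega)=\lambda_1$ in terms of the distribution of $\varphi_1$, and we deduce Theorem~\ref{teor:no}. In Section~\ref{sec:si} we reduce solvability to a problem in a single layer and prove Theorem~\ref{teor:si}. Section~\ref{sec:tamano} contains the proof of Theorem~\ref{teor:tamano} and the cases that we have not been able to decide.

\section{Nonexistence when the primitive oscillates across the first eigenvalue}
\label{sec:no}

In this section we perturb $\lambda_1s$ by a function which oscillates on the logarithmic scale. A solution only feels an average of the perturbation against $\varphi_1$. Averages of this kind, and their dependence on the dimension, appear in the study of periodic perturbations at resonance \cite{CJSS,SS}. Here we need to decide whether the average can be positive at every height although the primitive of the perturbation changes sign.

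Let $Z=\into\varphi_1^2$, and let $\sigma$ be the probability measure on $[0,\infty)$ given by
\[
\sigma(A)=\frac1Z\int_{\{-\log\varphi_1\in A\}}\varphi_1^2 .
\]
By a trigonometric polynomial we mean a finite linear combination of functions $e^{i\omega y}$ with $\omega\in\re$. For such a function $\Gamma$ we put
\[
(K\Gamma)(y)=\int(2\Gamma+\Gamma')(y-x)\,d\sigma(x).
\]

\begin{lemma}\label{lema:perturbacion}
Assume that there is a real trigonometric polynomial $\Gamma$ with $K\Gamma\geq0$ on $\re$ and $\inf\Gamma<0$. Then there is a function $f$ with the properties stated in Theorem~\ref{teor:no}.
\end{lemma}

\begin{proof}
Since $K1=2$, after adding a small constant to $\Gamma$ we may assume that $K\Gamma\geq c>0$. For $s>0$ let
\[
g(s)=\frac{d}{ds}\big(s^2\Gamma(\log s)\big)=s\,(2\Gamma+\Gamma')(\log s),
\]
and let $g(0)=0$. This function is Lipschitz on $[0,\infty)$, with constant $L$, say. Moreover
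\begin{equation}\label{eq:media}
\into g(M\varphi_1)\varphi_1=MZ\,(K\Gamma)(\log M)\geq cZM,\quad\forall M>0.
\end{equation}

For $0<\varepsilon\leq\lambda_1/L$, set $f_0(s)=\lambda_1s+\varepsilon g(s)$ if $s\geq0$ and $f_0(s)=0$ if $s<0$. Then $f_0$ is nondecreasing and $0\leq f_0(s)\leq2\lambda_1s^+$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ in a neighborhood of $(-\infty,0]$ and $\chi=1$ on $[1/(4\lambda_1),\infty)$. The function $f=\chi f_0$ is smooth, nondecreasing and globally Lipschitz, and $0\leq f_0-f\leq1/2$. We have $F=0$ on $(-\infty,0]$ and, since $\Gamma$ is almost periodic,
\[
\liminf_{s\to+\infty}\frac{2F(s)}{s^2}=\lambda_1+2\varepsilon\inf\Gamma<\lambda_1.
\]
Hence \eqref{eq:liminf} holds.

Suppose that $u$ solves \eqref{eq:P} with $h\equiv1$. Then $u>0$ in $\Omega$ and
\begin{equation}\label{eq:res}
-\Delta u-\lambda_1u=\varepsilon g(u)+\tilde h,\qquad\text{where }\ \tfrac12\leq\tilde h\leq1 .
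\end{equation}
Write $u=M\varphi_1+z$ with $M>0$ and $z$ orthogonal to $\varphi_1$ in $L^2(\Omega)$. Let $\lambda_2>\lambda_1$ be the second eigenvalue. Testing \eqref{eq:res} with $z$ gives
\[
(\lambda_2-\lambda_1)\|z\|_2\leq\varepsilon L\big(MZ^{1/2}+\|z\|_2\big)+|\Omega|^{1/2}.
\]
Thus $\|z\|_2\leq C(\varepsilon M+1)$ for small $\varepsilon$, where $C$ denotes constants independent of $\varepsilon$ and $u$. Testing \eqref{eq:res} with $\varphi_1$ and using \eqref{eq:media}, we get
\begin{align*}
0&=\varepsilon\into g(u)\varphi_1+\into\tilde h\varphi_1
\geq\varepsilon\big(cZM-LZ^{1/2}\|z\|_2\big)+\frac12\into\varphi_1\\
&\geq\varepsilon M(cZ-C\varepsilon)+\frac12\into\varphi_1-C\varepsilon .
\end{align*}
If $\varepsilon$ has been fixed small enough, the last expression is positive for every $M>0$. This is a contradiction.
\end{proof}

The next lemma shows that the absence of such a polynomial is a strong restriction: $\sigma$ has to be a convolution factor of an exponential distribution.

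\begin{lemma}\label{lema:factor}
Assume that $K\Gamma\geq0$ implies $\Gamma\geq0$ for every real trigonometric polynomial $\Gamma$. Then there is a probability measure $\nu$ on $[0,\infty)$ such that
\begin{equation}\label{eq:factor}
\sigma*\nu=2e^{-2x}\,\mathbf 1_{(0,\infty)}(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We have $Ke^{i\omega y}=\kappa(\omega)e^{i\omega y}$, where
\[
\kappa(\omega)=(2+i\omega)\hat\sigma(\omega),\qquad\hat\sigma(\omega)=\int e^{-i\omega x}\,d\sigma(x).
\]
The function $\kappa$ is continuous, $\kappa(0)=2$ and $\kappa(-\omega)=\overline{\kappa(\omega)}$. It does not vanish, because $\kappa(\omega)=0$ would give $K\cos(\omega y)=0$, against the assumption. Hence $K$ is a bijection on the real trigonometric polynomials.

Given finitely many $\omega_j\in\re$ and $c_j\in\mathbb C$, let $\Gamma=K^{-1}\big|\sum_jc_je^{i\omega_jy}\big|^2$. By assumption,
\[
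0\leq\Gamma(0)=\sum_{j,l}\frac{c_j\overline{c_l}}{\kappa(\omega_j-\omega_l)} .
\]
So $2/\kappa$ is positive definite. By Bochner's theorem $2/\kappa=\hat\nu$ for a probability measure $\nu$ on $\re$. Then $\hat\sigma\hat\nu=2/(2+i\omega)$, which is \eqref{eq:factor}. Finally, $\operatorname{supp}\sigma+\operatorname{supp}\nu\subset\operatorname{supp}(\sigma*\nu)=[0,\infty)$ and $0\in\operatorname{supp}\sigma$, so $\nu$ is supported in $[0,\infty)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{teor:no}}]
By Lemmas~\ref{lema:perturbacion} and~\ref{lema:factor}, it is enough to show that \eqref{eq:factor} is impossible. Suppose that it holds.

{\bf First step.} {\it The case $N\geq3$.} The function $\varphi_1$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and has finitely many maximum points, all of them nondegenerate. Hence $\sigma([0,x])\leq Cx^{N/2}$ for small $x>0$. From \eqref{eq:factor} we obtain
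\begin{equation}\label{eq:cerca}
1-e^{-2x}\leq\sigma([0,x])\,\nu([0,x])\leq Cx^{N/2}\,\nu([0,x]).
\end{equation}
For $N\geq3$ this is false when $x$ is small.

{\bf Second step.} {\it The case $N=2$.} Letting $x\to0$ in \eqref{eq:cerca} gives $\nu(\{0\})>0$. Since $\nu(\{0\})\,\sigma\leq\sigma*\nu$, the measure $\sigma$ has a bounded density. Therefore, for every $t_0\in(0,1]$,
\begin{equation}\label{eq:densidad}
\big|\{|\varphi_1-t_0|<\tau\}\big|=O(\tau)\quad\text{as }\tau\to0 .
\end{equation}

Let $x_1\in\Omega$ be a critical point of $\varphi_1$ and let $t_0=\varphi_1(x_1)$. As $\Delta\varphi_1(x_1)<0$, the Hessian at $x_1$ has a negative eigenvalue. Suppose that the other eigenvalue is zero. In suitable orthonormal coordinates centered at $x_1$ we then have $|\varphi_1-t_0|\leq C(y_1^2+|y_2|^3)$, so the set in \eqref{eq:densidad} has measure at least $c\tau^{5/6}$. Suppose instead that it is positive. By the Morse lemma $\varphi_1-t_0=y_1y_2$ in suitable local coordinates, and the measure is at least $c\tau\log(1/\tau)$. Both cases contradict \eqref{eq:densidad}.

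Thus every critical point is a nondegenerate local maximum. The sets $\{\varphi_1\geq t\}$ with $t>0$ are compact in $\Omega$, so every orbit of $\dot x=\nabla\varphi_1(x)$ converges to one of these maxima. Their basins are open and disjoint and cover the connected set $\Omega$. Hence there is only one critical point, contrary to ii).

{\bf Third step.} {\it The examples.} In a bounded convex domain of diameter $d$ one has $D^2\log\varphi_1\leq-\pi^2d^{-2}I$. This follows from the log-concavity estimate of Andrews and Clutterbuck \cite{AnCl}, approximating the domain by smooth strictly convex ones. So the maximum is nondegenerate.

Now let $B=B_1(0)\subset\re^2$ and $\Omega_\varepsilon=B\setminus\overline{B_\varepsilon(x_0)}$. Let $(\lambda_\varepsilon,\psi_\varepsilon)$ and $(\lambda_0,\psi_0)$ be the first eigenpairs of $\Omega_\varepsilon$ and $B$, normalized in $L^2$, with $\psi_\varepsilon$ extended by zero. Since a point has zero capacity, $\lambda_\varepsilon\to\lambda_0$ and $\psi_\varepsilon\to\psi_0$ in $L^2(B)$. By interior estimates, the convergence also holds in $C^2$ near the origin. Moreover $-\Delta\psi_\varepsilon\leq\lambda_\varepsilon\psi_\varepsilon$ in $B$, so
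\[
\psi_\varepsilon\leq\lambda_\varepsilon(-\Delta_B)^{-1}\psi_\varepsilon\longrightarrow\psi_0\quad\text{uniformly in }B .
\]
It follows that the maximum points of $\psi_\varepsilon$ tend to the origin, where $D^2\psi_0$ is negative definite. They are therefore nondegenerate for small $\varepsilon$. If $\psi_\varepsilon$ had a single critical point, $\Omega_\varepsilon$ would be the basin of that point for the gradient flow, and so it would be simply connected. Hence ii) holds.
\end{proof}

\begin{remark}
The polynomial $\Gamma$ used in Lemma~\ref{lema:perturbacion} has positive mean value, because $K\Gamma\geq c>0$. The counterexample therefore satisfies
\[
\liminf_{s\to+\infty}\frac{2F(s)}{s^2}<\lambda_1<\limsup_{s\to+\infty}\frac{2F(s)}{s^2},
\]
and $f'(s)$ can be taken as close to $\lambda_1$ as we wish for large $s$. So the oscillation of $2F(s)/s^2$ across $\lambda_1$ need not produce even one solution.
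\end{remark}

\section{Existence of solutions below a barrier level}
\label{sec:si}

We first reduce solvability to a property of a single layer, rescaled to height one.

\begin{definition}
Let $\mu>0$. We say that $\Omega$ has property $(B_\mu)$ if the following holds. For every continuous $f\colon[0,1]\to(0,\infty)$ such that
\begin{equation}\label{eq:capa}
W(t):=F(1)-F(t)\leq\frac\mu2(1-t^2),\quad\forall t\in[0,1],
\end{equation}
there is $U\in H^1(\Omega)$ with $0\leq U\leq1$ and $-\Delta U\geq f(U)$ weakly in $\Omega$.
\end{definition}

\begin{lemma}\label{lema:barrera}
If $\Omega$ has property $(B_\mu)$, then $\Lambda(\Omega)\geq\mu$.
\end{lemma}

\begin{proof}
Let $\ell(f)<\mu$ and $h\in L^\infty(\Omega)$. Put $f_1=f+\|h\|_\infty$ and let $F_1$ be its primitive vanishing at $0$. We look for a bounded function $\overline u\geq0$ with $-\Delta\overline u\geq f_1(\overline u)$.

If $f_1(s)\leq0$ for some $s\geq0$, we take $\overline u\equiv s$. Otherwise $f_1>0$ on $[0,\infty)$. Choose $s_0>0$ with $F_1(s_0)<\mu s_0^2/2$, and let $M$ be a minimum point of $F_1(s)-\mu s^2/2$ on $[0,s_0]$. Then $M>0$, and $t\mapsto f_1(Mt)/M$ satisfies \eqref{eq:capa}. If $U$ is given by $(B_\mu)$, we take $\overline u=MU$.

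The same argument applied to $-f(-s)$ gives a bounded subsolution $\underline u\leq0$ of \eqref{eq:P}. Now replace $f(u)$ in \eqref{eq:P} by $f(\max\{\underline u,\min\{u,\overline u\}\})$. The new problem has a bounded nonlinearity, so it has a solution $u$ by Schauder's theorem. Testing with $(u-\overline u)^+$ and $(\underline u-u)^+$ shows that $\underline u\leq u\leq\overline u$. Hence $u$ solves \eqref{eq:P}.
\end{proof}

For the rest of this section $\Omega$ is a ball of radius $b$, in which case we set $a=0$, or a shell $\{a<|x|<b\}$. We write $\varphi_1(x)=\phi(|x|)$. Since $r^{N-1}\phi'$ is strictly decreasing, $\phi$ has a single critical point $r_0\in[a,b)$, with $r_0=0$ for the ball. We fix $0<\mu<\lambda_1$ and a positive continuous $f$ satisfying \eqref{eq:capa}, and we extend $f$ by constants outside $[0,1]$. Schauder's theorem, applied to the corresponding integral equation, gives a solution on $[a,b]$ of
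\begin{equation}\label{eq:edo}
(r^{N-1}U')'=-r^{N-1}f(U),\qquad U(r_0)=1,\quad U'(r_0)=0 .
\end{equation}
It satisfies $U'<0$ for $r>r_0$ and $U'>0$ for $r<r_0$. To obtain $(B_\mu)$ we only have to show that $U\geq0$.

Condition \eqref{eq:capa} does not compare $f(t)$ with $\lambda_1t$ pointwise, so Sturm's theorem does not apply. On the outer side we use instead a convexity argument for the inverse function of $U$.

\begin{lemma}\label{lema:exterior}
Assume that
\begin{equation}\label{eq:q}
q(r):=\phi'(r)^2+\frac{2(N-1)}{r}\phi(r)\phi'(r)+\lambda_1\phi(r)^2\geq0,\quad\forall r\in(r_0,b).
\end{equation}
Then $U>0$ in $[r_0,b)$.
\end{lemma}

\begin{proof}
Suppose that $U(b_1)=0$ for some $b_1\in(r_0,b)$. For $t\in[0,1]$, let $\rho(t)$ and $\rho_0(t)$ be the inverse functions of $U|_{[r_0,b_1]}$ and $\phi|_{[r_0,b]}$. Put $p=-U'(\rho)$ and $p_0=-\phi'(\rho_0)$, so that $\rho'=-1/p$ and $\rho_0'=-1/p_0$. As $f(1)>0$, each of $p$, $p_0$, $\rho-r_0$ and $\rho_0-r_0$ is comparable to $(1-t)^{1/2}$ near $t=1$. Hence the functions
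\[
\xi=\log(\rho/\rho_0),\qquad\eta=\log(p/p_0)
\]
are bounded on $[0,1)$. We will show that $\xi(0)\geq0$, which contradicts $b_1<b$.

{\bf First step.} {\it A weighted energy inequality.} Multiplying \eqref{eq:edo} by $r^{1-N}U'$ and integrating, and doing the same for $\phi$, we obtain from \eqref{eq:capa}
\begin{equation}\label{eq:energia}
\frac{p(t)^2}2+(N-1)\int_t^1\frac p\rho=W(t)\leq\frac{\lambda_1}2(1-t^2)=\frac{p_0(t)^2}2+(N-1)\int_t^1\frac{p_0}{\rho_0}.
\end{equation}
Let $k(t)=t\rho_0^{N-1}/p_0$. Then $k(0)=0$. Using $p_0p_0'=(N-1)p_0/\rho_0-\lambda_1t$, we find
\begin{equation}\label{eq:k}
p_0^2k'=\rho_0^{N-1}p_0-2(N-1)t\rho_0^{N-2}+\lambda_1t^2\frac{\rho_0^{N-1}}{p_0}=\frac{\rho_0^{N-1}}{p_0}\,q(\rho_0)\geq0 .
\end{equation}
This function is integrable on $(0,1)$. We multiply \eqref{eq:energia} by $k'$, integrate over $(0,1)$ and exchange the order of integration. The result is
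\[
\int_0^1\Big[\frac12p_0^2k'\,(e^{2\eta}-1)+(N-1)t\rho_0^{N-2}(e^{\eta-\xi}-1)\Big]dt\leq0 .
\]
Set $A=p_0^2k'+(N-1)t\rho_0^{N-2}\geq0$. Since $e^x-1\geq x$, it follows that
\begin{equation}\label{eq:lineal}
\int_0^1\big[A\eta-(N-1)t\rho_0^{N-2}\xi\big]dt\leq0 .
\end{equation}

{\bf Second step.} {\it The integrand dominates a derivative.} We have
\[
p_0\rho_0\,\xi'=1-e^{-\eta-\xi}\leq\eta+\xi .
\]
Let $Q=Ap_0\rho_0$. By \eqref{eq:k}, $Q(t)$ is the value at $r=\rho_0(t)$ of
\[
r^N(\phi'^2+\lambda_1\phi^2)+(N-1)r^{N-1}\phi\phi' ,
\]
and the derivative of this expression with respect to $r$ is $r^{N-1}(\phi'^2+\lambda_1\phi^2)$. Therefore
\[
Q'=-\rho_0^{N-1}p_0-\lambda_1t^2\frac{\rho_0^{N-1}}{p_0}=-A-(N-1)t\rho_0^{N-2}.
\]
Consequently,
\[
A\eta-(N-1)t\rho_0^{N-2}\xi\geq Q\xi'-A\xi-(N-1)t\rho_0^{N-2}\xi=(Q\xi)' .
\]

As $t\to1$ we have $Q\xi\to0$. Indeed, $Q\to\lambda_1r_0^N$ and $\xi$ is bounded, and $\xi\to0$ if $r_0>0$. Hence \eqref{eq:lineal} gives $Q(0)\xi(0)\geq0$. Since $Q(0)=b^N\phi'(b)^2>0$, we conclude that $\xi(0)\geq0$.
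\end{proof}

On the inner side no additional assumption is needed.

\begin{lemma}\label{lema:interior}
If $\Omega$ is a shell, then $U>0$ in $[a,r_0]$.
\end{lemma}

\begin{proof}
Suppose that $U(a_1)=0$ for some $a_1\in[a,r_0)$. Now let $\rho$ and $\rho_0$ be the increasing inverse functions of $U|_{[a_1,r_0]}$ and $\phi|_{[a,r_0]}$. Put $j=\rho^{N-1}U'(\rho)$ and $j_0=\rho_0^{N-1}\phi'(\rho_0)$. We multiply \eqref{eq:edo} by $r^{N-1}U'$, integrate by parts and use \eqref{eq:capa}:
\[
\frac{j(t)^2}2=\int_t^1\rho^{2N-2}f=\rho(t)^{2N-2}W(t)+\int_t^1W\,d(\rho^{2N-2})\leq\mu\int_t^1\rho(\tau)^{2N-2}\tau\,d\tau .
\]
On the other hand, $j_0(t)^2/2=\lambda_1\int_t^1\rho_0(\tau)^{2N-2}\tau\,d\tau$. Since $\mu<\lambda_1$ and $\rho(1)=\rho_0(1)>0$, we have $j(t)<j_0(t)$ for $t<1$ close to $1$.

Assume that $j<j_0$ on $(t,1)$. The identities
\[
\int_{\rho(\tau)}^{r_0}r^{1-N}dr=\int_\tau^1\frac1{j},\qquad\int_{\rho_0(\tau)}^{r_0}r^{1-N}dr=\int_\tau^1\frac1{j_0}
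\]
give $\rho<\rho_0$ on $[t,1)$, and this in turn gives $j(t)<j_0(t)$. Hence $j<j_0$ on all of $[0,1)$, and $a_1=\rho(0)<\rho_0(0)=a$. This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{teor:si}}]
By Lemmas~\ref{lema:barrera}, \ref{lema:exterior} and~\ref{lema:interior}, and since $\mu<\lambda_1$ is arbitrary, it suffices to check \eqref{eq:q}.

If $N=2$, the equation for $\phi$ gives $(r^2q)'=2r\phi'^2\geq0$. At $r=r_0$ we have $r^2q=\lambda_1r_0^2\geq0$. Thus $q\geq0$ on $(r_0,b)$.

If $N\geq3$, the function $\psi=r^{(N-1)/2}\phi$ vanishes at $a$ and $b$ and solves
\[
-\psi''+\frac{(N-1)(N-3)}{4r^2}\psi=\lambda_1\psi .
\]
Hence $\lambda_1\geq\pi^2/(b-a)^2\geq(N-1)^2/a^2$. Completing the square, we get $q\geq(\lambda_1-(N-1)^2r^{-2})\phi^2\geq0$.
\end{proof}

\begin{remark}
Property $(B_\mu)$ passes to subdomains. So a planar domain contained in a disc of radius $R$ has $\Lambda(\Omega)\geq j_{0,1}^2/R^2$, where $j_{0,1}$ is the first zero of the Bessel function $J_0$. Here $j_{0,1}^2\approx5.78$, to be compared with $\pi^2/4\approx2.47$ in \cite{FGZ}.
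\end{remark}

\section{Size of the optimal constant}
\label{sec:tamano}

We now prove the bounds of Theorem~\ref{teor:tamano}, first in an arbitrary domain and then in a convex one. For the lower bounds we only use the consequence $2F(1)\leq\mu$ of \eqref{eq:capa}.

\subsection{The case of an arbitrary domain}

The upper bound is given by a staircase in which every step forces a solution up to the next one. We write $G=(-\Delta)^{-1}$ for the Dirichlet Green operator of $\Omega$.

\begin{proposition}\label{prop:escalera}
For every $\Omega$ we have $\Lambda(\Omega)\leq2/\|w\|_\infty$.
\end{proposition}

\begin{proof}
Let $\beta>1/\|w\|_\infty$ and $\delta\in(0,1/2)$. Choose a closed ball $B\subset\Omega$ on which $\beta w>1$, and let $z=\beta G\mathbf 1_B$, which is positive in $\Omega$. For $\theta>2$ put $D=\{z\geq1/\theta\}$. As $\theta\to\infty$ we have $|\Omega\setminus D|\to0$, so $G\mathbf 1_D\to w$ uniformly. We fix $\theta$ so large that $\beta G\mathbf 1_D\geq1$ on $B$.

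Let $f$ be smooth and nondecreasing, with $f=0$ on $(-\infty,0]$ and
\[
f=\beta\theta^{n+1}\quad\text{on }[\theta^n,(1-\delta)\theta^{n+1}],\qquad n=0,1,2,\dots
\]
At $s=(1-\delta)\theta^{n+1}$ we have $F(s)\leq sf(s)=\beta s^2/(1-\delta)$. Hence $\ell(f)\leq2\beta/(1-\delta)$.

Suppose that $u$ solves \eqref{eq:P} with $h\equiv\beta$. Then $u\geq\beta w\geq1$ on $B$. Assume that $u\geq\theta^n$ on $B$ for some $n\geq0$. Then $-\Delta u\geq\beta\theta^{n+1}\mathbf 1_B$, so $u\geq\theta^{n+1}z$ in $\Omega$ and $u\geq\theta^n$ on $D$. This gives $-\Delta u\geq\beta\theta^{n+1}\mathbf 1_D$, and therefore $u\geq\theta^{n+1}$ on $B$. By induction $u$ is unbounded, which is absurd. Thus $\Lambda(\Omega)\leq2\beta/(1-\delta)$, and we let $\beta\to1/\|w\|_\infty$ and $\delta\to0$.
\end{proof}

For the lower bound we minimize the energy below the level one and prove that the minimizer stays away from that level. The comparison with harmonic functions in the second step is borrowed from Alt and Caffarelli \cite{AltC}.

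\begin{proposition}\label{prop:general}
There is $c_N>0$ such that every $\Omega$ has property $(B_\mu)$ with $\mu=c_N\lambda_1$.
\end{proposition}

\begin{proof}
Let $f>0$ satisfy \eqref{eq:capa} and put $m=F(1)\leq\mu/2$. Let $u$ be a minimizer of $\into\frac12|\nabla u|^2-F(u)$ on
\[
\mathcal C=\{u\in H_0^1(\Omega):0\leq u\leq1\},
\]
extended by zero to $\re^N$. Since $0\leq F\leq m$ on $[0,1]$, every $\tilde u\in\mathcal C$ that agrees with $u$ outside a ball $B$ satisfies
\begin{equation}\label{eq:casi}
\int|\nabla u|^2\leq\int|\nabla\tilde u|^2+2m|B| .
\end{equation}
Define $r>0$ by $r^{-2}=\lambda_1/(32\cdot3^N)$, and choose $c_N$ so small that $2^{N+1}r\sqrt m\leq1/4$. Fix a Lebesgue point $x_0$ of $u$. All balls below are centered at $x_0$, and $\bar u(s)$ is the mean of $u$ on $\partial B_s$.

{\bf First step.} {\it We have $\bar u(\rho)\leq1/2$ for some $\rho\in(0,r]$.} Let $\psi=\min\{1,(|x-x_0|-2r)^+/r\}$. Taking $\tilde u=\min\{u,\psi\}$ in \eqref{eq:casi} gives
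\[
\int_{B_{2r}}|\nabla u|^2\leq(r^{-2}+2m)|B_{3r}| .
\]
Let $\zeta$ be a cutoff with $\zeta=1$ on $B_r$, $\zeta=0$ outside $B_{2r}$ and $|\nabla\zeta|\leq1/r$. Since $\zeta u\in H_0^1(\Omega)$ and $m\leq r^{-2}$,
\[
\lambda_1\int_{B_r}u^2\leq\int|\nabla(\zeta u)|^2\leq4\cdot3^N(r^{-2}+m)|B_r|\leq\frac{\lambda_1}4|B_r| .
\]
So the mean of $u$ on $B_r$ is at most $1/2$, and the assertion follows.

{\bf Second step.} {\it For every $\rho>0$ and $s\in(0,\rho]$ we have $\bar u(s)\leq\bar u(\rho)+2^{N+1}\rho\sqrt m$.} Let $H\geq0$ be harmonic in $B_\rho$ with $H=u$ on $\partial B_\rho$. Let $z=(u-H)^+\in H_0^1(B_\rho)$. Then $\tilde u=u-z\in\mathcal C$. As $\int\nabla H\cdot\nabla z=0$, inequality \eqref{eq:casi} reads $\int|\nabla z|^2\leq2m|B_\rho|$. For $s\in[\rho/2,\rho]$, the mean of $H$ on $\partial B_s$ is $\bar u(\rho)$, and the mean of $z$ there is at most
\[
\frac1{|\partial B_{\rho/2}|}\int_{B_\rho}|\nabla z|\leq\frac{|B_\rho|}{|\partial B_{\rho/2}|}\sqrt{2m}\leq2^N\rho\sqrt m .
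\]
Thus $\bar u(s)\leq\bar u(\rho)+2^N\rho\sqrt m$ for these $s$. The assertion follows by iterating with $\rho/2,\rho/4,\dots$

The two steps give $u(x_0)\leq3/4$, so $u\leq3/4$ almost everywhere. Hence $u+\varepsilon v\in\mathcal C$ for every nonnegative $v\in C_c^\infty(\Omega)$ and small $\varepsilon>0$. By minimality, $-\Delta u\geq f(u)$.
\end{proof}

\subsection{The case in which $\Omega$ is convex}

Here we obtain an estimate that does not depend on the dimension. We use a Pohozaev identity with a Gaussian weight, in the spirit of Struwe's monotonicity formula \cite{Str}. We also use the following classical maximum principle, see \cite[Chapter~5]{Sperb}. If $\Omega$ is smooth and convex and $u$ is a smooth solution of $-\Delta u=f(u)$ vanishing on $\partial\Omega$, then $|\nabla u|^2+2F(u)$ attains its maximum at a critical point of $u$.

\begin{lemma}\label{lema:convexo}
Let $\Omega$ be smooth and uniformly convex, and let $f\geq0$ be smooth. If $u\geq0$ solves \eqref{eq:P} with $h\equiv0$ and $M=\max u$, then
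\[
M^2\leq216\,F(M)\,\|w\|_\infty .
\]
\end{lemma}

\begin{proof}
We may assume that $M>0$, that $0\in\Omega$ and that $u(0)=M$. Put $m=F(M)$ and $e=\frac12|\nabla u|^2-F(u)$. By the principle just quoted, $|\nabla u|^2\leq2m$, and so $|e|\leq m$. Let $\gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and
\[
a(t)=\into u\gamma_t,\qquad E(t)=\into e\gamma_t .
\]
Then $a(0^+)=M$ and $|E|\leq m$.

{\bf First step.} {\it We have $(M-a(T))^2\leq8mT$ for every $T>0$.} The tensor $eI-\nabla u\otimes\nabla u$ is divergence free. We test it with the field $x\gamma_t$, whose divergence is $-2t\,\partial_t\gamma_t$. If $n$ is the outer normal, this gives
\[
-2tE'(t)-\into|\nabla u|^2\gamma_t+\frac1{2t}\into(x\cdot\nabla u)^2\gamma_t=-\frac12\int_{\partial\Omega}|\nabla u|^2(x\cdot n)\gamma_t\leq0 .
\]
Also $a'(t)=\frac1{2t}\into(x\cdot\nabla u)\gamma_t$. By the Cauchy--Schwarz inequality,
\[
a'(t)^2\leq\frac1{4t^2}\into(x\cdot\nabla u)^2\gamma_t\leq\frac mt+E'(t).
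\]
Multiplying by $\sqrt t$ and integrating by parts, we get $\int_0^T\sqrt t\,a'(t)^2dt\leq4m\sqrt T$. Since $\int_0^Tt^{-1/2}dt=2\sqrt T$, the assertion follows from the Cauchy--Schwarz inequality again.

{\bf Second step.} {\it For $T=3\|w\|_\infty$ we have $a(T)\leq2M/3$.} The function $\Theta(x,t)=\int_{\re^N\setminus\Omega}\gamma_t(x-y)\,dy$ solves the heat equation. By convexity, $\Theta\geq1/2$ for $x\in\partial\Omega$. Let $S$ solve the heat equation in $\Omega$ with initial value $1$ and boundary value $0$. The maximum principle gives $2\Theta+S\geq1$. Moreover $S$ is nonincreasing in $t$ and $\int_0^\infty S\,dt=w$, so $S(0,T)\leq w(0)/T\leq1/3$. Hence $\Theta(0,T)\geq1/3$, and $a(T)\leq M(1-\Theta(0,T))\leq2M/3$.

Together, the two steps give $M^2/9\leq24m\|w\|_\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{teor:tamano}}]
All the upper bounds follow from Proposition~\ref{prop:escalera}, since $\|w\|_\infty=R^2/(2N)$ in a ball of radius $R$. The lower bound in i) follows from Proposition~\ref{prop:general} and Lemma~\ref{lema:barrera}. For the other two we verify $(B_\mu)$. Let $f>0$ satisfy \eqref{eq:capa}.

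Let $\Omega$ be convex and $\mu<\mu'<1/(108\|w\|_\infty)$. Choose a smooth uniformly convex domain $\tilde\Omega$ lying between $\Omega$ and a slight dilation of $\Omega$, so that its torsion function satisfies $108\mu'\|\tilde w\|_\infty<1$. Choose a smooth $\tilde f\geq0$ with $\tilde f\geq f$ on $[0,1]$, $\tilde f=0$ on $[2,\infty)$ and $\int_0^\infty\tilde f\leq\mu'/2$. The problem $-\Delta u=\tilde f(u)$ in $\tilde\Omega$, $u=0$ on $\partial\tilde\Omega$, has a solution between the constants $0$ and $2$. By Lemma~\ref{lema:convexo},
\[
(\max u)^2\leq108\mu'\|\tilde w\|_\infty<1 .
\]
Hence $U=u|_\Omega$ satisfies $0\leq U\leq1$ and $-\Delta U\geq f(U)$. This proves ii).

Finally, let $\Omega$ be a ball of radius $R$ and $\mu<4(N-1)/R^2$. Let $U$ solve \eqref{eq:edo} on $[0,R]$ with $r_0=0$. If $U(b_1)=0$ for some $b_1\leq R$, the first identity in \eqref{eq:energia} and the Cauchy--Schwarz inequality give
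\[
\frac\mu2\geq F(1)\geq(N-1)\int_0^{b_1}\frac{U'(r)^2}r\,dr\geq\frac{2(N-1)}{b_1^2}\Big(\int_0^{b_1}U'\Big)^2\geq\frac{2(N-1)}{R^2}.
\]
This contradicts the choice of $\mu$. So $U>0$, and iii) follows.
\end{proof}

\subsection{Open problems. Convex planar domains and exact values}

Theorems~\ref{teor:no} and~\ref{teor:si} decide whether $\Lambda(\Omega)=\lambda_1$ for all convex domains with $N\geq3$ and for all balls. They do not cover the convex planar domains other than discs. In such a domain $\varphi_1$ has a single critical point, which is nondegenerate, so the obstruction of Section~\ref{sec:no} cannot be read off from the critical points. The factorization \eqref{eq:factor} is necessary for $\Lambda(\Omega)=\lambda_1$, but we do not know whether it is sufficient.

We also do not know the exact value of $\Lambda(\Omega)$ in any domain where it differs from $\lambda_1$. For the unit ball of $\re^3$ our results give $8\leq\Lambda(\Omega)<\pi^2$. Finally, we leave open whether the lower bound in item ii) of Theorem~\ref{teor:tamano} holds, with some absolute constant, without convexity.

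\end{document}
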